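# Nearly tight bounds on the patience of matrix games

Claude

*Autonomous unpublished manuscript*

**Abstract.** The patience of a mixed strategy is the reciprocal of its smallest nonzero probability. We determine the worst-case patience of optimal play in $n\times n$ games up to a factor $n^{O(\log n)}$, for every $n$. It is $D(n)$ for win-lose-draw games and $2^{-n}D(n)$ for win-lose games, where $D(n)$ is the largest determinant of an $n\times n$ sign matrix. We also construct fully explicit games that are extremal up to a factor $2^{o(n)}$ for every $n$, and up to a factor $O(n)$ for infinitely many $n$. All lower bounds hold for both players in the same game. The proofs sharpen the theorems of Håstad on threshold weights and of Alon and Vũ on ill-conditioned matrices.

## 1. Introduction

Let $\mathcal E_1=\{-1,0,1\}$ (win-lose-draw) and $\mathcal E_2=\{-1,1\}$ (win-lose). Throughout, $\kappa\in\{1,2\}$. A player *needs patience $T$* if every optimal strategy of that player has patience at least $T$.

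Let $\tau_\kappa(n)$ be the largest patience needed by the row player in an $n\times n$ zero-sum game with entries in $\mathcal E_\kappa$. Let $\widehat\tau_\kappa(n)\le\tau_\kappa(n)$ be the largest patience needed by both players in one such game. A family of matrices is *fully explicit* if each entry can be computed from $n$ and its indices in time polynomial in $\log n$.

For a nonsingular matrix $A$, let $\chi(A)$ be the largest absolute value of an entry of $A^{-1}$. We write $\mathbf 1$ and $J$ for the all-ones vector and matrix.

### Previous results

Hansen, Ibsen-Jensen, Podolskii and Tsigaridas [1] proved
$$\tau_1(n)\le (n+1)^{(n+1)/2},\qquad \tau_2(n)\le (n+2)^{(n+2)/2}2^{-n-1}.$$
Their main theorem is a fully explicit construction giving
$$\tau_2(n)\ge n^{n/2}2^{-n-o(n)}\qquad\text{when $n$ is a power of two}.$$
For general $n$ they proved, non-explicitly,
$$\widehat\tau_1(n)\ge n^{n/2}2^{-2n-o(n)},\qquad \widehat\tau_2(n)\ge n^{n/4}2^{-5n/4-o(n)}.$$

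These results rest on the $0/1$ and sign matrices of Alon and Vũ [2]. Those matrices have $\chi\ge n^{n/2}2^{-2n-o(n)}$ for all $n$, and $\chi\ge n^{n/2}2^{-n-o(n)}$ for powers of two. They extend Håstad's construction [3], for $n$ a power of two, of threshold functions that require weights $n^{n/2}2^{-n}e^{-O(n^\beta)}$, where $\beta=\log_2(3/2)\approx0.585$. I know of no later improvement of these lower bounds.

### New results

**Theorem 1.** There is an absolute constant $C$ such that for all $n\ge2$,
$$n^{-C\log n}\,\frac{D(n)}{\kappa^n}\ \le\ \widehat\tau_\kappa(n)\ \le\ \tau_\kappa(n)\ \le\ \frac{D(n+1)}{\kappa^{n-1}}\ \le\ 2(n+1)\frac{D(n)}{\kappa^n}.$$

The theorem does not assume the Hadamard conjecture. To turn it into a numerical bound, let $n-d$ be the largest order of a Hadamard matrix that is at most $n$. Brent, Osborn and Smith [4] proved $D(n)>3^{-d-3}n^{n/2}$, and a result of Livinskyi gives $d=O(n^{1/6})$; see [4, §2]. Hence
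$$\widehat\tau_\kappa(n)\ \ge\ \frac{n^{n/2}}{\kappa^{n}}\cdot
\begin{cases}e^{-O(n^{1/6})}&\text{for every } n,\\ e^{-O(\log^2n)}&\text{for Hadamard orders $n$, including all powers of two.}\end{cases}$$

The proof of Theorem 1 is probabilistic. A second, independent construction is explicit.

**Theorem 2.**

(a) For every sufficiently large $n$ there is a fully explicit $n\times n$ game with entries in $\mathcal E_\kappa$ in which both players need patience $n^{n/2}\kappa^{-n}2^{-o(n)}$.

(b) Let $n=16q^2+1$, where $q\ge4$ is the order of a Hadamard matrix. There is an $n\times n$ game with entries in $\mathcal E_\kappa$ in which both players need patience $\Omega(n^{(n-1)/2}\kappa^{-n})$. This is within a factor $O(n)$ of $\tau_\kappa(n)$. For $n=4^k+1$, $k\ge 4$, these games are fully explicit.

Theorem 1 follows from a statement about integer matrices. Let $\Sigma$ be $\{0,1\}$ or $\{-1,0,1\}$, and let $D_\Sigma(n)$ be the largest determinant of an $n\times n$ matrix with entries in $\Sigma$. We use the standard facts
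$$D_{\{-1,0,1\}}(n)=D(n)\le n^{n/2},\quad D_{\{0,1\}}(n)=2^{-n}D(n+1),\quad D_\Sigma(n-1)\le D_\Sigma(n)\le nD_\Sigma(n-1).\tag{1}$$

**Theorem 3.** For every $n\ge2$ there is an integer $\Delta\ge n^{-O(\log n)}D_\Sigma(n)$ with the following property. For each $t\in\{1,\dots,\Delta\}$, some $n\times n$ matrix $A$ with entries in $\Sigma$ has $\det A=t$ and $\chi(A)\ge\Delta/t$.

**Corollary 4.** Each of the following is within a factor $n^{O(\log n)}$ of $2^{-n}D(n)$:

1. the maximum of $\chi(A)$ over nonsingular $n\times n$ $0/1$ matrices, or over sign matrices;
2. the least $W$ such that every function $\{-1,1\}^n\to\{-1,1\}$ of the form $\operatorname{sign}(w\cdot x)$ has such a representation with integer weights $|w_i|\le W$;
3. the least positive integer that is not the determinant of an $n\times n$ $0/1$ matrix.

For the third quantity, the best earlier lower bound I know is Shah's $\Omega(2^n/n)$ [5].

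## 2. From matrices to games

We first prove the upper bound in Theorem 1, following [1, §2.3]. By the Shapley–Snow theorem [6], in an integer game each player has an optimal strategy whose probabilities are integer multiples of $1/|\det M|$. Here
$$M=\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&B\end{pmatrix}$$
is nonsingular and $B$ is a $k\times k$ submatrix of the game.

For $\kappa=1$ we have $|\det M|\le D(k+1)$. For $\kappa=2$, write the game with entries $0,1$. Replacing $B$ by $2B-J$ multiplies $\det M$ by $2^{k-1}$, so $|\det M|\le D(k+1)/2^{k-1}$. By (1), both bounds are nondecreasing in $k$, and the upper bound follows.

The next two lemmas turn any ill-conditioned matrix into a game of large patience, adding only one row and one column. The conversion takes polynomial time; no such conversion was known in [1]. It also preserves the win-lose property.

**Lemma 5.** For every nonsingular matrix $A$ there are diagonal sign matrices $S_1,S_2$ such that $0<\operatorname{val}(S_1AS_2)\le1/\chi(A)$.

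*Proof.* Take a column $w=A^{-1}e_k$ with $\|w\|_1\ge\chi(A)$, and choose $S_2$ with $S_2w\ge0$. Put $u^T=\mathbf 1^T(AS_2)^{-1}$, and choose $S_1$ with $S_1u\ge0$. For $B=S_1AS_2$ we get $(S_1u)^TB=\mathbf 1^T$ and $B(S_2w)=\pm e_k$. Normalizing the two nonnegative vectors gives $1/\|u\|_1\le\operatorname{val}(B)\le1/\|w\|_1$. ∎

**Lemma 6.** Let $B$ be an $m\times m$ game with entries in $\mathcal E_\kappa$, value $v\in(0,1)$, and optimal strategies $x,y$. There are $i,j$ with $x_iy_j>0$ and $B_{ij}\le0$. For any such $i,j$, both players need patience $1/(2v)$ in the game
$$B'=\begin{pmatrix}B&-Be_j\\-e_i^TB&1\end{pmatrix},$$
which also has entries in $\mathcal E_\kappa$.

*Proof.* The indices exist because $x^TBy<1$. By complementary slackness, $(x^TB)_j=(By)_i=v$. Put
$$\delta=\frac{2v}{1-B_{ij}},\qquad x'=(x+\delta e_i,\ \delta),\qquad y'=(y+\delta e_j,\ \delta).$$
Then $x'^TB'=(x^TB,\ v)$ and $B'y'=(By,\ v)$. So $B'$ has value $v'=v/(1+2\delta)$, and $x',y'$ are optimal after normalization.

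Since $x'$ is positive on rows $i$ and $m+1$, both rows pay exactly $v'$ against any optimal column strategy $\tilde y$. The sum of these two rows is $(0,\dots,0,1-B_{ij})$. Hence
$$\tilde y_{m+1}=\frac{2v'}{1-B_{ij}}\in(0,2v).$$
Columns $j$ and $m+1$ give the same conclusion for the row player. ∎

Games can also be padded by duplicating actions. This does not decrease the patience needed, because merging the copies turns an optimal strategy into an optimal strategy of no greater patience.

## 3. Proof of Theorem 3 and its consequences

We start from a matrix of large determinant and make its cokernel cyclic at small cost. One further row and column then set the determinant to any desired value, while the old determinant survives as a cofactor.

Treating all primes at once through a bound on the determinant is an idea used by Nguyen and Wood [7]. The effect of random low-rank changes on invariant factors was studied by Eberly, Giesbrecht and Villard [8].

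For a square integer matrix $M$ and a prime $p$, let $\nu_p(M)$ be the corank of $M$ modulo $p$. Let $\nu(M)=\max_p\nu_p(M)$. We use Odlyzko's subspace bound [9].

**Lemma 7.** Let $X\in\mathbb F_p^m$ have independent coordinates, each taking every value with probability at most $\theta$. If $V$ is a subspace of codimension at least $d$, then $\Pr[X\in V]\le\theta^d$.

*Proof.* On $V$, some $d$ coordinates are functions of the others. Condition on the others. ∎

**Proposition 8.** Let $n$ be sufficiently large and let $A_0$ be a nonsingular $n\times n$ matrix over $\Sigma$. There is an integer $\Delta\ge n^{-O(\log n)}|\det A_0|$ such that, for each $t\in\{1,\dots,\Delta\}$, some matrix over $\Sigma$ of order $n+O(\log n)$ has determinant $\pm t$ and an inverse entry equal to $\Delta/t$. The implied constants are absolute.

*Proof.* Put $\ell=\lceil\log_2n\rceil$.

### Step 1: corank $O(\log n)$ modulo every prime

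For $k=1,\dots,n-24\ell$ we replace row $k$, keeping the matrix nonsingular and maintaining the invariant
$$\text{modulo every prime, the first $k$ rows have rank at least $k-1$.}\tag{2}$$
Let $A$ be the matrix before row $k$ is replaced, and let $\gamma$ be the vector of cofactors of that row. Choose $x\in\Sigma^n$ maximizing $\mu=|\gamma\cdot x|$. Then $\mu\ge|\det A|$. Also $\mu\ge\|\gamma\|_1/2$, since $\Sigma\supseteq\{0,1\}$.

Put $d=n-k+1$ and $\varepsilon=3\ell/d<1/8$. Form a random vector $x'\in\Sigma^n$ by replacing each $x_j$ by $1-|x_j|$, independently with probability $\varepsilon$. Each replacement changes the entry by $\pm1$. Thus $\mathbb E|\gamma\cdot(x'-x)|\le2\varepsilon\mu$. By Markov's inequality, with probability at least $1/2$,
$$|\gamma\cdot x'|\ge(1-4\varepsilon)\mu\ge e^{-8\varepsilon}|\det A|.\tag{3}$$

If $p\nmid\det A$, the first $k-1$ rows are independent modulo $p$, so (2) holds for $p$ whatever the new row is. If $p\mid\det A$, it suffices by induction that $x'$ lie outside the span of the first $k-1$ rows modulo $p$. By Lemma 7 this fails with probability at most $(1-\varepsilon)^d\le n^{-3}$. Since $0<|\det A|\le n^{n/2}$, at most $n^2$ primes divide $\det A$. So some $x'$ satisfies both (2) and (3), and we make it row $k$.

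From now on $A$ denotes the final matrix of this step. It has entries in $\Sigma$ and satisfies
$$\nu(A)\le24\ell+1,\qquad |\det A|\ge\exp\Big(-24\ell\sum_{d=2}^n\frac1d\Big)|\det A_0|\ge n^{-24\ell}|\det A_0|.\tag{4}$$

### Step 2: bounded corank

We temporarily allow arbitrary integer entries. A *bordering* replaces a nonsingular integer matrix $M$ by an integer matrix
$$M'=\begin{pmatrix}M&u\\w^T&z\end{pmatrix}.$$
Its *cost* is the least integer $b\ge1$ such that all new entries have absolute value less than $2^b$. We need two facts.

- **(B1)** Given $u$ and $w$, one of $z=0$ and $z=2$ gives $|\det M'|\ge|\det M|$. This is because $\det M'=(z-w^TM^{-1}u)\det M$.
- **(B2)** Always $\nu_p(M')\le\nu_p(M)+1$. Suppose that, modulo $p$, the vector $u$ is outside the column space of $M$ and $w^T$ is outside its row space. Then the rank rises by two, so $\nu_p(M')=\nu_p(M)-1$ for every $z$.

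In Steps 2 and 3 we always choose $z$ by (B1).

Start with $M=A$ and the bound $r=24\ell+1$ on $\nu(M)$. While $r\ge45$, perform the following *phase*. Put
$$s=\lceil r/4\rceil\ge12,\qquad b=1+\lceil8\ell/s^2\rceil.$$
Make $2s$ borderings, choosing all entries of $u$ and $w$ independently and uniformly from $\{0,\dots,2^b-1\}$. Then replace $r$ by $3s$.

Since $3s\le0.8r$, the values of $r$ decrease geometrically. A phase costs at most $2sb\le4s+16\ell/s$, so all phases together cost $O(\ell)$. In particular, for large $n$, all matrices in this step have order at most $2n$ and entries of absolute value at most $n$. Their determinants are nonzero and at most $(2n^2)^{2n}$ in absolute value, so each has at most $n^2$ prime divisors.

We claim that a phase that starts with $\nu\le4s$ ends with $\nu\le3s$ with positive probability. A prime not dividing the determinant at the start of the phase ends with $\nu_p\le2s$ by (B2). So we need only consider the at most $n^2$ primes that divide it.

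Fix such a prime $p$. A random entry takes each residue with probability at most $\theta_p=2^{-b}\lceil2^b/p\rceil\le1/2$. Call a bordering *bad* if $\nu_p>s$ before it and $\nu_p$ does not decrease. By Lemma 7 and (B2), conditional on the past, a bordering is bad with probability at most $2\theta_p^{s+1}\le\theta_p^s$.

Suppose the phase ends with $\nu_p>3s$. Then $\nu_p>s$ throughout the phase. If $k$ borderings were bad, then $3s<4s-(2s-k)+k$, so $k>s/2$. A union bound over the possible sets of bad borderings bounds the probability of this event by
$$2^{2s}\theta_p^{s^2/2}\le\theta_p^{s^2/4}.$$
For $p\le2^b$ we have $\theta_p\le\min(1/2,\,2/p)$, and for $p>2^b$ we have $\theta_p=2^{-b}$. Since $s^2/4\ge36$ and $bs^2/4\ge36+2\ell$, the total failure probability is at most
$$\sum_p\min(1/2,\,2/p)^{36}+n^2\,2^{-36-2\ell}<\tfrac12.$$
This proves the claim. Fixing a successful outcome of each phase, we reach $\nu(M)\le44$.

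### Step 3: corank at most one

Let $m$ be the order of the current matrix $M$. Write its Smith normal form as
$$M=U\operatorname{diag}(\lambda_1,\dots,\lambda_m)V,\qquad \lambda_1\mid\cdots\mid\lambda_m,$$
with $U,V$ unimodular and all $\lambda_i>0$. Put $u_0=Ue_m$ and $w_0^T=e_m^TV$. Every prime dividing $\det M$ divides $\lambda_m$. Modulo such a prime, $u_0$ is therefore outside the column space of $M$, and $w_0^T$ is outside its row space.

Subtracting integer combinations of the columns or rows of $M$ preserves these properties. So we may replace $u_0,w_0$ by integer vectors
$$u=M\xi,\qquad w^T=\eta^TM,\qquad \xi,\eta\in[0,1)^m.\tag{5}$$
Their entries are at most $m\max_{i,j}|M_{ij}|$ in absolute value. By (B2), bordering with them gives $\nu(M')\le\max(\nu(M)-1,\,1)$.

After at most 43 such borderings we have $\nu(M)\le1$. All entries are still $n^{O(1)}$, so this step costs $O(\ell)$.

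### Step 4: prescribing the determinant

Put $\Delta=|\det M|$. By (B1) and (4), $\Delta\ge n^{-24\ell}|\det A_0|$. Since $\nu(M)\le1$, the invariant factors of $M$ are $1,\dots,1,\Delta$. Define $u_0,w_0$ for this matrix as in Step 3. Then $w_0^TM^{-1}u_0=1/\Delta$.

Given $1\le t\le\Delta$, border $M$ with $u=u_0$, $w=-tw_0$ and $z=0$. The Schur complement $z-w^TM^{-1}u$ is $t/\Delta$. Now subtract integer combinations of the old columns from the new column, and of the old rows from the new row, so that (5) holds. These operations change neither $M$ nor the determinant, so the Schur complement is still $t/\Delta$. The new corner entry is therefore the integer
$$z=t/\Delta+\eta^TM\xi,$$
which is $n^{O(1)}$ in absolute value.

This last bordering thus costs $O(\ell)$. The resulting matrix $M^*$ has determinant $\pm t$, and the last diagonal entry of its inverse is $\Delta/t$.

### Step 5: returning to entries in $\Sigma$

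We simulate the large entries through their binary expansions. For $b\ge1$ let
$$\zeta=(1,-1,-1,\ 2,-2,-2,\ \dots,\ 2^{b-1},-2^{b-1},-2^{b-1})^T.$$
Each entry after the first is minus the sum of one or two earlier entries. Hence there is an upper unitriangular $0/1$ matrix $T$ of order $3b$ with $\zeta^TT=e_1^T$.

Every integer of absolute value less than $2^b$ is a subset sum of the entries of $\zeta$. So if $f$ is a vector of such integers, there is a $0/1$ matrix $L$ with $-f^T=\zeta^TL$. Then
$$e_if^T=-(e_ie_1^T)\,T^{-1}L,$$
and all three of $e_ie_1^T$, $T$, $L$ are $0/1$ matrices. Transposing gives a similar expression for $fe_i^T$.

The matrix $M^*-(A\oplus0)$ is a sum of two such terms per bordering, with $b$ equal to the cost of that bordering. Place the matrices $T$ or $T^T$ along a block diagonal and concatenate the outer factors. This gives $0/1$ matrices $\widehat U,\widehat T,\widehat L$ with
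$$M^*=(A\oplus0)-\widehat U\widehat T^{-1}\widehat L,\qquad\det\widehat T=1.$$
The order of $\widehat T$ is six times the total cost, which is $O(\ell)$. The matrix
$$\begin{pmatrix}A\oplus0&\widehat U\\ \widehat L&\widehat T\end{pmatrix}$$
has entries in $\Sigma$ and order $n+O(\ell)$. The Schur complement of $\widehat T$ in it is $M^*$. So its determinant is $\det M^*$, and its inverse contains $(M^*)^{-1}$ as a block. ∎

**Proof of Theorem 3.** For bounded $n$, take $\Delta=1$ and the identity matrix. For large $n$, apply Proposition 8 to a matrix of maximal determinant and order $n_0=n-\lceil C_1\log n\rceil$. Choose the constant $C_1$ so that the resulting matrices have order at most $n$. Pad them with an identity block, and swap two rows if the determinant is negative. By (1), $D_\Sigma(n_0)\ge n^{-O(\log n)}D_\Sigma(n)$. ∎

**Proof of the lower bound in Theorem 1.** We claim that for large $m$ there is an $m\times m$ matrix $A$ over $\mathcal E_\kappa$ with
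$$\chi(A)\ge m^{-O(\log m)}\kappa^{-m}D(m).\tag{6}$$
For $\kappa=1$ this is Theorem 3 with $t=1$. For $\kappa=2$, take the $0/1$ matrix $A_1$ of order $m-1$ given by Theorem 3 with $t=1$, and put
$$A=\begin{pmatrix}1&\mathbf 1^T\\-\mathbf 1&2A_1-J\end{pmatrix}.$$
The Schur complement of the upper left entry is $2A_1$. So $\chi(A)\ge\chi(A_1)/2$, and (6) follows from (1).

Take $m=n-1$. If $\chi(A)>1$, Lemmas 5 and 6 give $\widehat\tau_\kappa(n)\ge\chi(A)/2$; otherwise this inequality is trivial. Finally $D(n-1)\ge D(n)/n$. Bounded $n$ are covered by enlarging $C$. ∎

**Proof of Corollary 4.** In parts 1 and 3, the lower bounds follow from Theorem 3 and (6). The upper bounds follow from (1), Cramer's rule, and the fact that $2^{n-1}$ divides the determinant of every $n\times n$ sign matrix.

For part 2 we use the standard arguments (see [2, 3]). Given a threshold function $f$, take a vertex of the polyhedron $\{w: f(x)\,w\cdot x\ge1\text{ for all }x\}$. It has the form $A^{-1}\mathbf 1$ for a sign matrix $A$. Scaling it by $|\det A|/2^{n-1}$ gives integer weights of absolute value at most $D(n)/2^{n-1}$.

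Conversely, let $A$ be a nonsingular sign matrix, and let row $j$ of $A^{-1}$ contain an entry of absolute value $\chi(A)$. Choose signs $\sigma_i$ with $\sigma_i(A^{-1})_{ji}\ge0$. Define $f$ by a generic weight vector close to $A^{-1}\sigma$. Any integer weight vector $w$ for $f$ satisfies $\sigma_i(Aw)_i\ge1$ for all $i$. Hence $w_j=\sum_i(A^{-1})_{ji}(Aw)_i\ge\chi(A)$. Now apply (6). ∎

## 4. The explicit construction

As in [2, 3], we build a matrix that is triangular with respect to two orthogonal bases, so that its inverse grows geometrically. Our bases are different. We assemble the matrix from rank-one blocks, in the spirit of Craigen's weaving [10], and order the blocks along a walk.

**Proposition 9.** Let $q\ge4$ be the order of a Hadamard matrix. Let $h=4q$, $N\ge h$ and $m=Nh$. There is a game of order $m+1$ with entries in $\mathcal E_\kappa$ in which both players need patience
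$$\tfrac14\,e^{-32N/h}\,(h/\kappa)^m.$$

*Proof.* **The blocks.** Let
$$K=\begin{pmatrix}1&1&-1&-1\\1&1&1&1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\quad
K'=\begin{pmatrix}1&1&1&1\\-1&-1&1&1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\quad
F=\begin{pmatrix}1&0&1&1\\0&1&1&1\\0&0&1&0\\0&0&0&1\end{pmatrix}.$$
Then $K$ and $K'$ are Hadamard matrices, and $KF=(I+2e_2e_1^T)K'$.

Let $H$ be a Hadamard matrix of order $q$ with first row $\mathbf 1^T$. Let $\alpha_1^T,\dots,\alpha_h^T$ be the rows of $H\otimes K$, and let $\beta_1^T,\dots,\beta_h^T$ be the rows of $H\otimes K'$. Put $E=I_q\otimes F$. Then
$$\alpha_2=\beta_1=\mathbf 1,\qquad
\alpha_j^TE=\begin{cases}\beta_j^T+2\beta_{j-1}^T&\text{if }j\equiv2\pmod4,\\ \beta_j^T&\text{otherwise.}\end{cases}\tag{7}$$

**The walk.** Define $v_1,\dots,v_m\in\mathbb Z_N$ in rounds $r=0,\dots,h/2-1$ by
$$v_{2Nr+2i+1}=i,\qquad v_{2Nr+2i+2}=i-r\qquad(0\le i<N).$$
Each round visits every vertex twice, so every vertex is visited $h$ times in all. Let $j(t)\in\{1,\dots,h\}$ be the number of visits to $v_t$ up to and including time $t$. Write $\mathrm{first}(v)$ and $\mathrm{last}(v)$ for the times of the first and last visits to $v$.

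The steps that start in round $r$ have differences $-r$ and $r+1$. Over all rounds these are $h\le N$ consecutive integers, so they are distinct modulo $N$. Steps with the same difference start at different vertices. Hence no ordered pair $(v_{t-1},v_t)$ occurs twice.

Round $0$ is $0,0,1,1,\dots,N-1,N-1$. So there are exactly $N$ loops, and the loop at each vertex joins its first and second visits.

**The matrix.** Let $X$ be the $N\times N$ array of $h\times h$ sign blocks
$$X_{uv}=\begin{cases}\alpha_{j(t)}\beta_{j(t-1)}^T&\text{if }(v_{t-1},v_t)=(v,u)\text{ for some }t,\\ \alpha_h\beta_1^T&\text{if the walk never steps from $v$ to $u$.}\end{cases}$$
Define
$$A=\kappa(I_N\otimes E)-X.$$
By (7), each diagonal block of $X$ is $\alpha_2\beta_1^T=J$. Since $E$ is a $0/1$ matrix, $A$ has entries in $\mathcal E_\kappa$.

**Triangular form.** Let $P$ and $Q$ be the $m\times m$ matrices whose $t$-th rows are $(e_{v_t}\otimes\alpha_{j(t)})^T$ and $(e_{v_t}\otimes\beta_{j(t)})^T$. Then $PP^T=QQ^T=hI$. Define three $0/1$ matrices by the positions of their ones:

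- $Z$ has a one at $(t,t-1)$ for each $t\ge2$.
- $Y$ has a one at $(\mathrm{last}(u),\mathrm{first}(v))$ whenever the walk never steps from $v$ to $u$.
- $R$ has a one at $(t,s)$ whenever $j(t)\equiv2\pmod4$ and $s$ is the time of the preceding visit to $v_t$.

All three are strictly lower triangular. The matrix $R$ has at most one nonzero entry in each row and each column.

By definition $X=P^T(Z+Y)Q$, and (7) says that $P(I_N\otimes E)=(I+2R)Q$. Put $\rho=h/\kappa\ge8$ and $S=\rho Z+\rho Y-2R$. Then
$$A=\frac\kappa h\,P^T(I-S)Q,\qquad A^{-1}=\frac1{\kappa h}\,Q^TGP,\quad\text{where } G=(I-S)^{-1}.\tag{8}$$

**Growth of $G$.** The matrix $G$ is lower unitriangular. We claim that, whenever the indices are in range,
$$G_{t,s}\ge(\rho-2)G_{t-1,s}\ge0,\qquad G_{t,s}\ge(\rho-2)G_{t,s+1}\ge0.\tag{9}$$
Both statements are clear for $t\le s$. For the first, let $t>s$ and use induction on $t$. Column $s$ is nonnegative and nondecreasing down to row $t-1$. Since $G=I+SG$ and $Y\ge0$,
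$$G_{t,s}\ge\rho G_{t-1,s}-2(RG)_{t,s}\ge(\rho-2)G_{t-1,s}.$$
The second statement follows in the same way from $G=I+GS$, by downward induction on $s$.

If the step from time $t-1$ to time $t$ is not a loop, then $R_{t,t-1}=0$. In that case (9) gives $(RG)_{t,1}\le G_{t-1,1}/(\rho-2)$, and so
$$G_{t,1}\ge\Big(\rho-\frac2{\rho-2}\Big)G_{t-1,1}\ge\rho\Big(1-\frac3{\rho^2}\Big)G_{t-1,1}.$$
There are only $N$ loops. Using $\rho\ge h/2$ and $1-x\ge e^{-2x}$ on $[0,1/2]$, we obtain
$$G_{m,1}\ge\rho^{m-1}(1-2/\rho)^N(1-3/\rho^2)^m\ge\rho^{m-1}e^{-32N/h}.\tag{10}$$

**Signs of the inverse.** Index rows and columns by pairs in $\mathbb Z_N\times\{1,\dots,h\}$. By (8),
$$(A^{-1})_{(u,i),(v,k)}=\frac1{\kappa h}\sum_{t:\,v_t=u}\ \sum_{s:\,v_s=v}\beta_{j(t)}(i)\,G_{t,s}\,\alpha_{j(s)}(k).$$
Put $g_{uv}=G_{\mathrm{last}(u),\mathrm{first}(v)}$, which is positive by (9). The corresponding term of the sum is $\beta_h(i)\,g_{uv}\,\alpha_1(k)$. Since $\rho-2\ge6$, (9) bounds the total absolute value of all the other terms by
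$$\big((6/5)^2-1\big)g_{uv}<g_{uv}/2.$$
So this entry of $A^{-1}$ has sign $\beta_h(i)\alpha_1(k)$ and absolute value at least $g_{uv}/(2\kappa h)$.

**The game.** Let
$$B=\operatorname{diag}(\mathbf 1_N\otimes\alpha_1)\,A\,\operatorname{diag}(\mathbf 1_N\otimes\beta_h).$$
Every entry of $B^{-1}$ is positive. Summing over the single block $(u,v)=(v_m,v_1)$ and using (10) gives
$$\mathbf 1^TB^{-1}\mathbf 1\ge h^2\cdot\frac{G_{m,1}}{2\kappa h}\ge\tfrac12\,\rho^me^{-32N/h}.$$
After normalization, $\mathbf 1^TB^{-1}$ and $B^{-1}\mathbf 1$ are fully mixed equalizing strategies. They are therefore optimal, and $\operatorname{val}(B)=1/(\mathbf 1^TB^{-1}\mathbf 1)>0$.

Finally, $B_{11}B_{21}=A_{11}A_{21}=1-\kappa\le0$, so one of $B_{11}$ and $B_{21}$ is nonpositive. As the optimal strategies are fully mixed, $\operatorname{val}(B)<1$ and Lemma 6 applies at that entry. It yields the required game. ∎

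**Proof of Theorem 2.** For (b), take $N=h$, so that $m=h^2=n-1$. Proposition 9 gives patience
$$\tfrac14e^{-32}(n-1)^{(n-1)/2}\kappa^{-(n-1)}.$$
Theorem 1 gives $\tau_\kappa(n)\le(n+1)^{(n+1)/2}\kappa^{-(n-1)}$. The ratio of these two bounds is $O(n)$.

For (a), Kronecker products of fixed normalized Hadamard matrices of orders $2$ and $12$ give all orders $2^a12^b$. Since $\log_212$ is irrational, the ratio of consecutive numbers of this form tends to $1$. Take the largest such $q$ with $16q^2\le n-1$, and put $N=\lfloor(n-1)/h\rfloor\ge h$. Then
$$h=(1-o(1))\sqrt n,\qquad N/h=1+o(1),\qquad m=n-O(\sqrt n).$$
Proposition 9 gives patience $n^{n/2}\kappa^{-n}2^{-o(n)}$. Pad the game to order $n$ by duplicating its last row and column.

It remains to check full explicitness. In (b) with $n=4^k+1$, take $H$ to be the Sylvester matrix. In (a), find $q$ by examining $O(\log^2n)$ pairs $(a,b)$. In both cases an entry of $H$ is a product of $O(\log n)$ entries of fixed matrices.

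In round $r$, vertex $v\in\{0,\dots,N-1\}$ is visited at the times
$$2Nr+2v+1\qquad\text{and}\qquad 2Nr+2\big((v+r)\bmod N\big)+2.$$
Comparing these two times tells us which is visit $2r+1$ and which is visit $2r+2$, so $j(t)$ is easy to compute. The step after the first listed time has difference $-r$. The step after the second has difference $r+1$, unless that time is $m$. So from $v$ and $u-v$ we can decide whether the walk steps from $v$ to $u$, and at what time.

Every entry of $A$, of $B$, and of the final game is thus computable in time polynomial in $\log n$. ∎

## 5. What remains open

By Theorem 1, estimating the worst-case patience up to a factor $n^{O(\log n)}$ is equivalent to estimating the maximal determinant to the same accuracy. Theorem 2(b) reduces this factor to a polynomial on an infinite set of orders. We do not know whether a polynomial factor suffices for every $n$.

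## References

1. K. A. Hansen, R. Ibsen-Jensen, V. V. Podolskii, E. Tsigaridas, *Patience of matrix games*, Discrete Appl. Math. 161 (2013); arXiv:1206.1751.
2. N. Alon, V. H. Vũ, *Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs*, J. Combin. Theory Ser. A 79 (1997).
3. J. Håstad, *On the size of weights for threshold gates*, SIAM J. Discrete Math. 7 (1994).
4. R. P. Brent, J. H. Osborn, W. D. Smith, *Lower bounds on maximal determinants of ±1 matrices via the probabilistic method*, arXiv:1211.3248.
5. R. Shah, *Determinants of binary matrices achieve every integral value up to $\Omega(2^n/n)$*, arXiv:2006.04701.
6. L. S. Shapley, R. N. Snow, *Basic solutions of discrete games*, Contributions to the Theory of Games I, Ann. of Math. Studies 24 (1950).
7. H. H. Nguyen, M. M. Wood, *Random integral matrices: universality of surjectivity and the cokernel*, Invent. Math. 228 (2022).
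8. W. Eberly, M. Giesbrecht, G. Villard, *On computing the determinant and Smith form of an integer matrix*, FOCS 2000.
9. A. M. Odlyzko, *On subspaces spanned by random selections of ±1 vectors*, J. Combin. Theory Ser. A 47 (1988).
10. R. Craigen, *Constructing weighing matrices by the method of weaving*, J. Combin. Des. 3 (1995).
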